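\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{alemma}{Lemma}
\renewcommand{\thealemma}{A.\arabic{alemma}}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\G{\mathcal{G}}
\def\U{\mathcal{U}}
\def\C{\mathcal{C}}
\newcommand{\br}[1]{\langle #1\rangle}
\def\bib{\par\noindent\hangindent=2em\hangafter=1 }

\title{\sc A Markov Folk Theorem for\\ Multi-Armed Bandit Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study continuous-time games of strategic experimentation in which all arms are risky. Payoffs are Brownian, the prior on a finite set of states is arbitrary, there is a free background signal, and the discount rate is positive or zero. We determine the closure of the set of symmetric Markov perfect equilibrium payoff functions. It consists of the solutions to a pair of differential inequalities, and pure-strategy equilibria are dense in it. The smallest equilibrium regret exceeds first-best regret by a factor that tends to one as the background signal weakens, uniformly in the number of players, the discount rate and the prior. The uniqueness and inefficiency of symmetric Markov equilibrium in the standard Brownian model thus depend on the safe arm being perfectly safe.

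\medskip\noindent
{\em JEL} {\sc Classification Numbers:} C73, D83.
\end{abstract}

\section{Introduction}

This paper studies continuous-time games in which $N$ identical players experiment with copies of a bandit that has $d\ge2$ arms, all of them risky. Each arm pays a Brownian motion whose drift depends on an unknown state of the world. Actions and payoffs are public. As in Keller and Rady (2020), the players also see a free background signal, whose intensity $k_0>0$ may be as small as we like. They either discount the future or use the strong long-run average criterion. We ask what they can obtain in a symmetric Markov perfect equilibrium (MPE), where everybody's action is the same function of the common belief.

With one safe and one risky arm, the answer is well known: the symmetric MPE is unique, and free-riding makes it inefficient. Keller and Rady (2020) compute the undiscounted equilibrium for arbitrary finite priors, and name a second risky arm as one of the changes that their method cannot accommodate. We show that both conclusions fail once every arm is risky, and we describe what replaces them.

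First, we characterize all symmetric MPE payoffs up to closure (Theorem \ref{thm:all}). Every equilibrium payoff function satisfies two differential inequalities. Conversely, every solution of these inequalities is a uniform limit of payoff functions of exact equilibria in pure strategies.

Second, the best of these equilibria are almost efficient (Theorem \ref{thm:eff}). Suppose, for instance, that each arm has two possible means and that the background signal samples each arm at the rate $k_0$. Then the infimum of Bayesian regret over symmetric MPE is at most $1+(d-1)k_0$ times first-best regret. This holds for any number of players, any discount rate and any correlation between the arms. By contrast, the corresponding ratio in the undiscounted game with a safe arm tends to $N$ as $k_0\downarrow0$. An arbitrarily small doubt about the mean of the safe arm brings it down to almost $1$.

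Third, we obtain a folk theorem (Proposition \ref{prop:limit}). Under discounting, and as $k_0\downarrow0$, equilibrium payoffs fill the interval between two single-agent values: that of the social planner, and that of a planner who overstates the cost of exploration by the factor $N$.

The economic mechanism is simple. A player who free-rides by using the myopically best arm still moves the belief, because that arm is risky too. Markov strategies can respond to this movement with short spells of wasteful play, which deter the deviation and are rarely triggered otherwise. A player who free-rides on a safe arm leaves no trace in the belief and cannot be disciplined in this way.

Mathematically, a second risky arm destroys the ellipticity of the equilibrium Hamilton-Jacobi-Bellman (HJB) equation. We therefore treat the equation as a differential inclusion and use the Baire category form of convex integration; see Dacorogna and Marcellini (1997). The idea of working with points of continuity of the derivative map is taken from Kirchheim (2003) and De Lellis and Sz\'ekelyhidi (2009). A difficulty specific to our problem is that the relaxed inclusion reduces to a rigid elliptic equation on a set of beliefs that is only known to be measurable, so oscillations cannot simply be added to a solution. We induce them through an auxiliary equation with a feedback term.

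The paper belongs to the literature on strategic experimentation that begins with Bolton and Harris (1999). They establish uniqueness and inefficiency of the symmetric MPE for a Brownian arm of two possible types and a safe arm. Keller, Rady and Cripps (2005) and Keller and Rady (2010) do so for Poisson payoffs, and show that asymmetric equilibria can do better. Bolton and Harris (2000) and Keller and Rady (2020) solve the undiscounted game with background information. We borrow their payoff criterion and their background signal.

H\"orner, Klein and Rady (2022) prove that with a safe arm, a binary state and a diffusion component, strongly symmetric equilibria approach efficiency as actions become frequent. Their equilibria condition on past deviations, and they attribute the inefficiency found in earlier work to the Markov restriction. Our results show that this restriction costs almost nothing when all arms are risky. Barnea, Schlisselberg and Mansour (2026) sustain cooperation on a multi-armed bandit by the threat of withholding observations, which our players cannot do.

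The closest positive results for Markov strategies concern two players, exponential bandits and negative correlation. Klein and Rady (2011) find equilibria with efficient long-run learning when the players' risky arms are negatively correlated. Klein (2013) gives each player a safe arm and two negatively correlated risky arms, and obtains efficiency when the stakes are high enough. We need no condition on the stakes or on the sign of the correlation. Continua of Markov equilibria are familiar from deterministic differential games (Tsutsui and Mino, 1990), where they stem from a missing boundary condition for an ordinary differential equation. Here the multiplicity arises although the state follows a non-degenerate diffusion.

Section \ref{sec:game} describes the game, and Section \ref{sec:gen} the dynamics of beliefs. Section \ref{sec:mpe} contains the two theorems. Section \ref{sec:limits} considers vanishing background information and nearly safe arms, and Section \ref{sec:concl} concludes. The analytic lemmas are proved in the appendix.

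\section{The Experimentation Game}\label{sec:game}

There are $N\ge2$ players and $d\ge2$ arms. Nature draws an unobserved state $\theta$ from a finite set $\Theta$ with positive probabilities $\pi^0_\theta$. At each time $t\ge0$, a player chooses an allocation $k=(k_1,\dots,k_d)$ from the unit simplex $S\subset\R^d$. Once she has devoted operational time $\tau$ to arm $a$, her cumulative payoff from it is $\mu_a(\theta)\tau+\sigma_aZ_\tau$, where $\sigma_a>0$ and $Z$ is a standard Wiener process. Everybody observes all actions and payoffs, as well as the background signal $Y^0_t=g(\theta)k_0t+Z^0_{k_0t}$. Here $k_0>0$, $g:\Theta\to\R^\ell$, and $Z^0$ is a standard Wiener process in $\R^\ell$. All Wiener processes are independent of each other and of $\theta$.

We make two assumptions about these functions on $\Theta$.
\begin{itemize}
\item[(A1)] The functions $1,\mu_1,\dots,\mu_d$ are linearly independent.
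\item[(A2)] The map $g$ is one-to-one. The functions $1,g_1,\dots,g_\ell$ are linearly independent, and their span contains $|g|^2$ and all $\mu_a$ and $\mu_a^2$.
\end{itemize}
The first says that no arm, and no combination of arms, has a known mean. The second ensures that the background signal moves the belief in every direction in which it can move at all. There are two leading cases.

\medskip\noindent{\bf Example 1 (arbitrary finite priors).}
Take any $\Theta$ and any means satisfying (A1). Let $\ell=|\Theta|-1$, and let the vectors $g(\theta)$ be affinely independent.

\medskip\noindent{\bf Example 2 (binary arms).}
Each arm has two possible means, and $\Theta$ consists of the $2^d$ combinations, with any joint distribution of full support. Let $\ell=d$ and $g_a=\mu_a/\sigma_a$, so that the background signal amounts to sampling every arm at the rate $k_0$.

\medskip
By (A2), the log-likelihood of any history is an affine function of $g(\theta)$. The posterior at time $t$ is therefore $\pi(X_t)$ for a process $X$ in $\R^\ell$, where
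\[
\pi_\theta(x)=\frac{\pi^0_\theta\,e^{g(\theta)\cdot x}}{\sum_{\theta'}\pi^0_{\theta'}\,e^{g(\theta')\cdot x}}\,.
\]
The map $x\mapsto\pi(x)$ is one-to-one. Thus $x$ records nothing but the posterior, and we call it the belief. Define
\[
m_a(x)=\sum_\theta\pi_\theta(x)\mu_a(\theta),\qquad
\hat m=\max_am_a,\qquad
f(x)=\sum_\theta\pi_\theta(x)\max_a\mu_a(\theta),
\]
and let $m=(m_1,\dots,m_d)$ and $\Delta=\max_{\theta,a,j}[\mu_a(\theta)-\mu_j(\theta)]$. Given a discount rate $r\ge0$, a player with allocation process $k_t$ receives
\begin{equation}\label{eq:payoff}
\E\int_0^\infty e^{-rt}\,[\,k_t\cdot m(X_t)-f(X_t)\,]\,dt\ \in[-\infty,0].
\end{equation}
For $r>0$ this is her discounted payoff net of the full-information payoff, and for $r=0$ it is the strong long-run average criterion. We call its negative her \emph{regret}.

A \emph{Markov strategy} is a Borel function $\kappa:\R^\ell\to S$. It is \emph{pure} if it selects a single arm at each belief. A \emph{play against $\kappa$ from $x$} consists of an allocation process $k$ for one player, which may depend on the entire history, and a belief process $X$ with $X_0=x$ that results when her opponents use $\kappa$. Section \ref{sec:gen} gives the formal definition. The play is \emph{compliant} if $k_t=\kappa(X_t)$.

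We say that $\kappa$ is a \emph{symmetric MPE} if, from every $x$, every compliant play attains the supremum $U(x)$ of \eqref{eq:payoff} over all plays against $\kappa$. We then call $U$ its \emph{payoff function}.\footnote{A diffusion with measurable coefficients need not be unique in law (Nadirashvili, 1997). By quantifying over all plays, the definition ensures that neither payoffs nor incentives depend on a selection of solutions.}

\section{The Infinitesimal Generator}\label{sec:gen}

By (A2), there are vectors $v_a,u_a,u_0\in\R^\ell$ such that, up to additive constants,
\[
\mu_a/\sigma_a=v_a\cdot g,\qquad \mu_a^2/(2\sigma_a^2)=u_a\cdot g,\qquad |g|^2/2=u_0\cdot g .
\]
By (A1), the vectors $v_1,\dots,v_d$ are linearly independent. Let $\tau^a_t$ be the total operational time of arm $a$, and $Y^a_t$ its total payoff. Bayes' rule gives
\[
X_t=X_0+Y^0_t-u_0k_0t+\sum_{a=1}^d\big(v_aY^a_t/\sigma_a-u_a\tau^a_t\big).
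\]
If the players' allocations to arm $a$ sum to $K_a$, the generator of $X$ in their filtration is therefore $k_0\G_0+\sum_{a=1}^dK_a\G_a$, where
\[
\G_0U=\tfrac12\operatorname{tr}D^2U+\beta_0\cdot DU,\qquad
\G_aU=\tfrac12\,v_a'\,D^2U\,v_a+\beta_a\cdot DU .
\]
The drifts $\beta_0=\sum_\theta\pi_\theta g(\theta)-u_0$ and $\beta_a=m_av_a/\sigma_a-u_a$ are bounded and Lipschitz in $x$, as are $m$ and $f$.

Formally, a play against $\kappa$ is a progressively measurable $S$-valued process $k$ and a continuous adapted process $X$, on some filtered probability space, such that $X$ solves the martingale problem for this generator with $K_t=(N-1)\kappa(X_t)+k_t$. The generator is uniformly elliptic because $k_0>0$. Three results in Krylov (1980, Chapter 2) thus apply. A play exists whenever $k_t$ is specified as a Borel function of $X_t$. In any play, $X$ spends no time in Lebesgue null sets. And It\^o's formula holds for functions in the Sobolev space $W^{2,\ell}_{\rm loc}$ up to the exit time from a ball. We call a function \emph{regular} if it lies in $W^{2,p}_{\rm loc}(\R^\ell)$ for all $p<\infty$.

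Write $\G U=(\G_0U,\G_1U,\dots,\G_dU)$. This vector lists the values of the $d+1$ sources of information. Its second-order part is $\br{D^2U}$, where
\[
\br{Q}=\tfrac12\big(\operatorname{tr}Q,\ v_1'Qv_1,\dots,v_d'Qv_d\big).
\]
Let $\C\subset\R^{d+1}_+$ be the closed convex cone of all $\br Q$ with $Q$ positive semidefinite, and write $b'\preceq b$ if $b-b'\in\C$.

For each arm $a$, let $\hat v_a$ be the shortest vector with $v_a\cdot\hat v_a=1$ and $v_j\cdot\hat v_a=0$ for $j\ne a$. Set
\[
\omega_a=|\hat v_a|^2,\qquad c^a=\br{2\hat v_a\hat v_a'}\in\C,\qquad \bar c=\sum_{a=1}^dc^a .
\]
Adding $c^a$ to $b=(b_0,b_1,\dots,b_d)$ raises $b_a$ by $1$, raises $b_0$ by $\omega_a$, and changes nothing else. In Example 2 the $v_a$ are the unit vectors, $\omega_a=1$, and $c^1,\dots,c^d$ generate $\C$.

We measure the remaining uncertainty by the bounded, smooth and positive function
\[
V=\sum_{\theta\ne\theta'}\sqrt{\pi_\theta\pi_{\theta'}}\,.
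\]
Let $\rho=\frac18\min_{\theta\neq\theta'}|g(\theta)-g(\theta')|^2$ and $C_0=\Delta/(k_0\rho)$.

\begin{lemma}\label{lem:V}
We have $-\G V=\br{Q(x)}$ with $Q(x)$ continuous and positive definite, $\G_0V\le-\rho V$, and $0\le f-\hat m\le\Delta V$. In every play from $x$, $\E\,V(X_t)\le e^{-k_0\rho t}V(x)$.
\end{lemma}

\begin{proof}
Under a scalar signal with drift $s(\theta)$ and unit noise, $d\pi_\theta=\pi_\theta[s(\theta)-\bar s]\,d\bar Z$, where $\bar s$ is the posterior mean of $s$ and $\bar Z$ the innovation process. By It\^o's formula, $\sqrt{\pi_\theta\pi_{\theta'}}$ has the drift $-\frac18[s(\theta)-s(\theta')]^2\sqrt{\pi_\theta\pi_{\theta'}}$. Taking $s=v_a\cdot g$ and $s=g_i$, we obtain $-\G V=\br Q$ with
\[
Q=\tfrac14\sum_{\theta\ne\theta'}\sqrt{\pi_\theta\pi_{\theta'}}\;[g(\theta)-g(\theta')][g(\theta)-g(\theta')]' .
\]
This matrix is positive definite by (A2). The bounds on $\G_0V$ and $\E\,V(X_t)$ follow. Finally, if $\theta$ is a most likely state and $a$ a best arm in that state, then $f-m_a\le\Delta\sum_{\theta'\ne\theta}\pi_{\theta'}\le\Delta V$.
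\end{proof}

\section{Symmetric Markov Perfect Equilibria}\label{sec:mpe}

When her opponents use $\kappa$, a player's HJB equation reads
\begin{equation}\label{eq:hjb}
rU+f=\max_{k\in S}\Big\{k\cdot m+k_0\G_0U+\sum_{a=1}^d[(N-1)\kappa_a+k_a]\,\G_aU\Big\}.
\end{equation}
For $b\in\R^{d+1}$ and each arm $a$, put
\[
y_a=m_a+b_a,\qquad A(m,b)=\arg\max_{1\le a\le d}y_a,\qquad h_a(m,b)=m_a+Nb_a+k_0b_0 .
\]
At $b=\G U$, an individual ranks the arms by $y_a$, whereas a planner ranks them by $h_a$. The allocation $k=\kappa$ solves \eqref{eq:hjb} if and only if
\begin{equation}\label{eq:sym}
\kappa\text{ is supported on }A(m,\G U)\quad\text{and}\quad rU+f=\sum_{a=1}^d\kappa_a\,h_a(m,\G U).
\end{equation}

This condition is not monotone in $\G U$. If $m_1>m_2$ and $b_1$ rises past the point of indifference, all players switch from arm 2 to arm 1, and the right-hand side \emph{falls} by $(N-1)(m_1-m_2)$. We therefore introduce its monotone envelopes,
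\begin{align*}
H^+(m,b)&=\max\{h_a(m,b'):\ b'\preceq b,\ a\in A(m,b')\},\\
H^-(m,b)&=\min\{h_a(m,b'):\ b'\succeq b,\ a\in A(m,b')\}.
\end{align*}
We compare them with two single-agent Hamiltonians,
\[
H^*=\max_ah_a,\qquad H^\flat=\max_a\{h_a-(N-1)(\hat m-m_a)\}.
\]

\begin{lemma}\label{lem:H}
{\rm(i)} For every arm $a$,
\begin{equation}\label{eq:bounds}
H^+\ge h_a-k_0\sum_{j\ne a}\omega_j(y_j-y_a)^+,\qquad
H^-\le h_a+(N+k_0\omega_a)(\max_jy_j-y_a).
\end{equation}
{\rm(ii)} $H^\pm$ are Lipschitz in $(m,b)$ and non-decreasing with respect to $\preceq$. Moreover, $H^\pm(m,b+t\bar c)\ge H^\pm(m,b)+Nt$ for $t\ge0$.

\noindent{\rm(iii)} If $m=m(x)$ and $a\in A(m,b)$, then
\[
H^*-(N-1)\Delta\le H^\flat\le H^-\le h_a\le H^+\le H^* .
\]
\end{lemma}

\begin{proof}
The extrema are attained, since the constraints are closed and $|c|$ is bounded by a multiple of $c_0$ on $\C$. For (i), take $b'=b-\sum_j(y_j-y_a)^+c^j$ and $b'=b+(\max_jy_j-y_a)c^a$, respectively.

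In (ii), monotonicity is built into the definition, and the last claim holds because adding $t\bar c$ leaves $A$ unchanged. Now change $(m,b)$ to $(\tilde m,\tilde b)$, and let $\varepsilon=|\tilde m-m|+|\tilde b-b|$. If $a$ and $b-c$ are optimal for $H^+(m,b)$, then $a$ and $\tilde b-c-2\varepsilon\sum_{j\ne a}c^j$ are feasible for $H^+(\tilde m,\tilde b)$. If $a$ and $b+c$ are optimal for $H^-(m,b)$, then $a$ and $\tilde b+c+2\varepsilon c^a$ are feasible for $H^-(\tilde m,\tilde b)$. In both cases the objective changes by $O(\varepsilon)$.

For (iii), note that $h_a=Ny_a-(N-1)m_a+k_0b_0$, so that $H^\flat=N\max_jy_j-(N-1)\hat m+k_0b_0$. Hence $H^\flat\le h_a\le H^*$ at any $b'$ with $a\in A(m,b')$. As $H^\flat$ and $H^*$ are non-decreasing, this gives $H^\flat\le H^-$ and $H^+\le H^*$. The other inequalities are immediate.
\end{proof}

In Example 2 the vectors $b'$ used for part (i) are optimal given $a$, so the envelopes are explicit:
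\[
H^+=\max_a\Big\{h_a-k_0\sum_j(y_j-y_a)^+\Big\},\qquad
H^-=\min_a\Big\{h_a+(N+k_0)(\max_jy_j-y_a)\Big\}.
\]

Let $\U$ be the set of regular functions $U$ with $-C_0V\le U\le0$ that satisfy
\begin{equation}\label{eq:U}
H^-(m,\G U)\ \le\ rU+f\ \le\ H^+(m,\G U)\qquad\text{almost everywhere.}
\end{equation}
Our first result identifies $\U$ as the uniform closure of the set of symmetric MPE payoff functions.

\begin{theorem}\label{thm:all}
Let $r\ge0$ and $k_0>0$.
\begin{itemize}
\item[\rm(a)] The payoff function of every symmetric MPE belongs to $\U$, and $\U$ is closed under uniform limits.
\item[\rm(b)] For every $U\in\U$ and $\varepsilon>0$, there is a symmetric MPE in pure strategies whose payoff function $U'$ satisfies $|U'-U|\le\varepsilon V$ at all beliefs.
\item[\rm(c)] The set $\U$ has a least element $U^-$ and a greatest element $U^+$. They solve $rU^\pm+f=H^\pm(m,\G U^\pm)$. At each belief $x$, the payoffs of pure symmetric MPE are dense in $[U^-(x),U^+(x)]$.
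\end{itemize}
\end{theorem}

\begin{proof}
Part (a) is contained in Lemmas \ref{lem:structure} and \ref{lem:necessity} in the appendix. Part (c) follows from (b) and Lemma \ref{lem:structure}. To prove (b), we measure the failure of the equilibrium condition by
\begin{equation}\label{eq:defect}
e(m,w,b)=\min_a\big\{|h_a(m,b)-w|+\max_jy_j-y_a\big\},\qquad e_U=e(m,rU+f,\G U).
\end{equation}
Suppose that $U\in\U$ and $e_U=0$ almost everywhere. The pure strategy that selects the first minimizing arm in \eqref{eq:defect} then satisfies \eqref{eq:sym} almost everywhere. By Lemma \ref{lem:verification}, it is a symmetric MPE with payoff function $U$. So it is enough to show that such $U$ are dense in $\U$ for the norm $\|U\|=\sup|U|/V$.

Under this norm, $\U$ is a non-empty complete metric space by Lemma \ref{lem:structure}. For a ball $\Omega$, consider the restriction map $T_\Omega:\U\to W^{2,1}(\Omega)$. It is the pointwise limit of the continuous maps obtained by first mollifying $U$. By Baire's theorem on such limits, its points of continuity form a dense $G_\delta$ subset of $\U$. The functions at which $T_\Omega$ is continuous for every ball of integer radius around the origin are therefore dense as well.

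Let $U$ be such a function, and suppose that $e_U$ does not vanish almost everywhere. Then there are such a ball $\Omega$ and numbers $\eta,\nu>0$ with $|\{x\in\Omega:e_U>2\eta\}|\ge2\nu$, where $|\cdot|$ denotes Lebesgue measure. Lemma \ref{lem:interior} provides $U_1\in\U$, arbitrarily close to $U$, for which both inequalities in \eqref{eq:U} are strict almost everywhere on $\{x\in\Omega:e_{U_1}>0\}$. Since $e$ is Lipschitz and $T_\Omega$ is continuous at $U$, we have $|\{x\in\Omega:e_{U_1}>\eta\}|\ge\nu$ once $U_1$ is close enough. Lemma \ref{lem:oscillation} then provides $U_2\in\U$, arbitrarily close to $U_1$, with
\[
\int_\Omega|D^2U_2-D^2U_1|\,dx\ \ge\ c_1\eta\nu/5 ,
\]
where $c_1>0$ depends only on the parameters of the game. As both $U_1$ and $U_2$ can be taken arbitrarily close to $U$, this contradicts the continuity of $T_\Omega$ at $U$.
\end{proof}

We now turn to welfare. Let $U^*(x)$ be the first-best payoff, that is, the highest average payoff that a planner can achieve from $x$ when she controls all allocations and observes the same background signal. Define
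\[
q=k_0\max_a\sum_{j\ne a}\omega_j,\qquad \gamma=\frac{N(1+q)}{N+q}\ <\ \min\{1+q,\,N\}.
\]
The number $q$ does not depend on $N$, $r$ or the prior. In Example 2 it equals $(d-1)k_0$.

\begin{theorem}\label{thm:eff}
For all $r\ge0$ and $k_0>0$, we have $\gamma U^*\le U^+\le U^*$ and $NU^*\le U^-$. Thus, for every $\varepsilon>0$, there is a symmetric MPE in pure strategies whose regret at every belief is at most $\gamma$ times first-best regret plus $\varepsilon$. No symmetric MPE has more than $N$ times first-best regret.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:verification}, $U^*$ is regular and solves $rU^*+f=H^*(m,\G U^*)$. Fix a belief at which this equation holds, write $b^*=\G U^*$, and let $a$ attain the maximum in $H^*$. Then $b^*_j-b^*_a\le-(m_j-m_a)/N$ for all arms $j$. At $b=\gamma b^*$ we therefore have
\[
y_j-y_a\le(1-\gamma/N)(m_j-m_a)\le(1-\gamma/N)(f-m_a)
\]
and
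\[
h_a(m,b)=m_a+\gamma(rU^*+f-m_a)=r\gamma U^*+f+(\gamma-1)(f-m_a).
\]
By \eqref{eq:bounds},
\[
H^+(m,\gamma b^*)\ge r\gamma U^*+f+\big[\gamma-1-q(1-\gamma/N)\big](f-m_a).
\]
The square bracket vanishes by the choice of $\gamma$. So $\gamma U^*$ is a non-positive subsolution of $rU+f=H^+(m,\G U)$, and Lemma \ref{lem:sandwich} yields an element of $\U$ above it. This proves $\gamma U^*\le U^+$. We have $U^+\le U^*$ because $U^+$ is a limit of equilibrium payoffs.

Next, Lemma \ref{lem:H}(iii) and $\hat m\le f$ imply
\[
rU^-\ge N(m_a-f)+(k_0\G_0+N\G_a)U^-
\]
almost everywhere, for every arm $a$. Applying It\^o's formula along the planner's optimal policy, as in the proof of Lemma \ref{lem:verification}, gives $U^-\ge NU^*$. The statements about equilibria now follow from Theorem \ref{thm:all}.
\end{proof}

With two binary arms and a background signal worth one percent of one player's effort on each arm, for example, equilibrium regret can be brought within one percent of the first best, however many players there are.

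An informal picture, which plays no role in the proofs, may be helpful. Take two binary arms and a region of beliefs where the planner wants to explore arm 2 while each individual would rather exploit arm 1. Cut the region into thin strips according to the value of $x_1$, and let everybody use arm 1 on every other strip. The belief leaves these strips quickly, because the use of arm 1 moves $x_1$. It leaves the remaining strips slowly, because only the background signal moves $x_1$ there. The share of time wasted on arm 1 is thus of order $k_0$. A player who deviates to arm 1, however, speeds up $x_1$ and brings the next wasteful spell forward. This makes her continuation payoff locally concave in $x_1$, and the concavity can offset her entire myopic gain.

\section{Vanishing Background Information and Nearly Safe Arms}\label{sec:limits}

This section draws two consequences of the theorems. The first describes the whole range of equilibrium payoffs for small $k_0$. The second compares our game with the standard one.

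\subsection{The Limit Set of Payoffs}

Let $r>0$. For $\lambda\ge1$, consider a planner who has no background signal and multiplies the opportunity cost of exploration by $\lambda$. Her value is
\[
J_\lambda(x)=\sup_k\ \E\int_0^\infty e^{-rt}\Big[\hat m(X_t)-f(X_t)-\lambda\big(\hat m(X_t)-k_t\cdot m(X_t)\big)\Big]dt,
\]
where $X$ starts at $x$ and has the generator $N\sum_ak_{a,t}\G_a$. In particular, $J_1$ is the first best of the ordinary multi-armed bandit problem.

\begin{prop}\label{prop:limit}
Let $r>0$. As $k_0\downarrow0$, we have $U^+\to J_1$ and $U^-\to J_N$ locally uniformly. At each belief $x$, the set of payoffs of pure symmetric MPE therefore converges to $[J_N(x),J_1(x)]$ in Hausdorff distance, and so does the set of payoffs of all symmetric MPE.
\end{prop}

\begin{proof}
As limits of equilibrium payoffs, $U^\pm$ take values in $[-\Delta/r,0]$. Use Lemma \ref{lem:H}(iii) together with \eqref{eq:bounds}, taking for $a$ the planner's arm in the first bound and a myopically best arm in the second. This shows that $H^+$ and $H^-$ converge locally uniformly to
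\[
\max_a\{\hat m-\lambda(\hat m-m_a)+Nb_a\}
\]
with $\lambda=1$ and $\lambda=N$, respectively. The upper and lower relaxed limits of $U^\pm$ are hence a viscosity subsolution and supersolution of the HJB equation for $J_\lambda$ (Crandall, Ishii and Lions, 1992, Section 6). That equation has bounded Lipschitz coefficients and a positive discount rate. Its bounded subsolutions therefore lie below the value function, and its bounded supersolutions above it (Lions, 1983b; Ishii, 1989). So both relaxed limits equal $J_\lambda$.
\end{proof}

By the definition of $J_\lambda$, the limit interval is a single point only if the first best can be approached with vanishing exploration costs. Wherever exploration and exploitation are in conflict, a whole interval of payoffs is approached by equilibria.

\subsection{A Nearly Safe Arm}

Let $r=0$, and take Example 2 with two independent arms. Arm 2 has mean $\mu_H>s$ with probability $p\in(0,1)$, and mean $\mu_L<s$ otherwise. Arm 1 has mean $s+\varepsilon$ or $s-\varepsilon$. For $\varepsilon=0$, assumption (A1) fails and we are in the game of Bolton and Harris (2000) and Keller and Rady (2020). Let $R^*$ be first-best regret in that game, and $R^\dagger$ the regret in its unique symmetric MPE.

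For small $\varepsilon>0$, the planner can copy the policy that is optimal for $\varepsilon=0$. The cost of each mistake then changes by a factor $1+O(\varepsilon)$. By Theorem \ref{thm:eff}, there is consequently a pure symmetric MPE with regret at most
\[
(1+k_0)(1+O(\varepsilon))\,R^* .
\]

At $\varepsilon=0$, on the other hand, $R^\dagger/R^*\to N$ as $k_0\downarrow0$. To see this, measure time by the total sampling of arm 2, background included. When each player allocates $\kappa$ to that arm, regret accrues at the rate
\[
\frac{f-s+\kappa(s-m_2)}{k_0+N\kappa}\,.
\]
The expected time spent at the probability $p'$ of the high mean has a density proportional to $\min\{p,p'\}(1-\max\{p,p'\})/[p'(1-p')]^2$, which is of order $1/p'$ near $0$. The known equilibrium has $f-s=[k_0+(N-1)\kappa](s-m_2)$ wherever $0<\kappa<1$. For $k_0\ll p'\ll1$, its rate of regret is therefore $s-m_2\sim s-\mu_L$. The planner sets $\kappa=1$ there, at the rate $(f-m_2)/(k_0+N)\sim(s-\mu_L)/N$. These beliefs contribute terms of order $\log(1/k_0)$ in the ratio $N:1$. Beliefs $p'=O(k_0)$, where both rates are $O(p'/k_0)$, contribute $O(1)$, and so do beliefs bounded away from $0$.

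The best symmetric MPE payoff is thus discontinuous at a perfectly safe arm, and for small $k_0$ the jump accounts for almost the entire loss from free-riding.

\section{Concluding Remarks}\label{sec:concl}

When every arm is risky, symmetry and the Markov property no longer single out a prediction in Brownian bandit games, and they hardly restrict welfare. The proofs use the arms' payoffs only through $m$ and $f$, and the arms' signals only through the operators $\G_a$. The same results therefore hold if one arm has a known payoff but its use generates a Brownian signal about the state, provided that the signal drifts satisfy (A1) and (A2). What sets the standard model apart is the availability of an action that teaches nothing.

The analysis has limits. The equilibria are obtained by a category argument, and their strategies are only shown to be Borel measurable. We do not know whether Lipschitz strategies can do as well. Uniform ellipticity is used throughout, so $k_0=0$ is covered only as a limit, and arms with more than two possible means require a richer background signal than the payoff processes themselves. We have not treated payoffs with jumps, or games that combine several risky arms with an uninformative safe one.

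\section*{Appendix}

\subsubsection*{Viscosity Solutions}

A \emph{feedback} is a function $\vartheta:\R^\ell\times\R\to[0,1]$ that is non-decreasing in its second argument and uniformly continuous on $\Omega\times\R$ for every ball $\Omega$. We call $H(x,u,b)$ \emph{admissible} if it is either $H^*(m(x),b)$ or, for some feedback,
\[
H_\vartheta(x,u,b)=[1-\vartheta(x,u)]\,H^+(m(x),b)+\vartheta(x,u)\,H^-(m(x),b).
\]
By Lemma \ref{lem:H}, an admissible $H$ is non-increasing in $u$, non-decreasing in $b$ with respect to $\preceq$, and lies between $H^*-(N-1)\Delta$ and $H^*$. We build feedbacks from the function $\zeta$ that equals $0$ on $(-\infty,-1]$, equals $1$ on $[1,\infty)$, and is linear in between.

Sub- and supersolutions of
\begin{equation}\label{eq:adm}
rU+f=H(x,U,\G U)\tag{A.1}
\end{equation}
are continuous functions that satisfy the inequality $\le$ or $\ge$, respectively, in the viscosity sense. These properties survive locally uniform limits. A continuous supremum of subsolutions is a subsolution, and a continuous infimum of supersolutions is a supersolution (Crandall, Ishii and Lions, 1992, Sections 4 and 6). For regular functions, a viscosity inequality is equivalent to the same inequality almost everywhere (Lions, 1983a).

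By Lemmas \ref{lem:V} and \ref{lem:H}(ii), if $U\in\U$ and $\varepsilon\ge0$, then $U-\varepsilon V$ is a subsolution for $H=H^+$ and $U+\varepsilon V$ is a supersolution for $H=H^-$.

\begin{alemma}\label{lem:dirichlet}
Let $\Omega$ be a ball.

\noindent{\rm(i)} If $H$ is admissible, $\lambda>0$ and $f_1\in C(\overline\Omega)$, then the equation $\lambda u+f_1=H(x,u,\G u)$ satisfies the comparison principle on $\Omega$ and has a solution for any continuous boundary values.

\noindent{\rm(ii)} Let $U\in C(\overline\Omega)$ satisfy $|U|\le M$ and, in the viscosity sense, $-M\le H^*(m,\G U)\le M$. Then $U\in W^{2,p}(\Omega')$ for every $p<\infty$ and every smaller concentric ball $\Omega'$, with a bound that depends on $U$ only through $M$.
\end{alemma}

\begin{proof}
(i) The equation is strictly monotone in $u$. For symmetric matrices $P\le Q$, a number $\alpha>0$ and the gradient $z=\alpha(x-x')$, the difference
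\[
H\big(x,u,\br P+\beta(x)z\big)-H\big(x',u,\br Q+\beta(x')z\big)
\]
is at most $C\alpha|x-x'|^2$ plus a modulus of continuity in $|x-x'|$. Here $\beta z=(\beta_0\cdot z,\dots,\beta_d\cdot z)$, and we use Lemma \ref{lem:H}(ii) and the boundedness of $H^+-H^-$. These are the hypotheses of the comparison theorem in Crandall, Ishii and Lions (1992, Theorem 3.3). Their Theorem 4.1 (Perron's method) gives existence once barriers are available.

Let $\Omega$ have centre $x_0$ and radius $R$, and put $\phi=e^{jR^2}-e^{j|x-x_0|^2}$. For large $j$, uniform ellipticity gives $(k_0\G_0+N\G_a)\phi\le-1$ on $\Omega$ for all $a$. As $H-H^*$ is bounded, we obtain barriers by adding large positive or negative multiples of $\phi$ to smooth upper or lower approximations of the boundary values.

(ii) By (i), for $\lambda\ge1$ there is a solution $u_\lambda$ of $\lambda(u-U)=H^*(m,\G u)$ with boundary values $U$. Comparison with $U\pm M/\lambda$ gives $\lambda|u_\lambda-U|\le M$. So $u_\lambda$ solves a convex, uniformly elliptic Bellman equation with constant second-order coefficients, bounded first-order coefficients, and a continuous right-hand side bounded by $M$. Solutions of such equations obey interior $W^{2,p}$ estimates in terms of the sup norms of the solution and the right-hand side (Caffarelli, 1989; \'Swi\k{e}ch, 1997). Now let $\lambda\to\infty$.
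\end{proof}

\begin{alemma}\label{lem:sandwich}
Let $H$ be admissible. Then $-C_0V$ is a subsolution and $0$ a supersolution of \eqref{eq:adm}. Let $\underline U\le\overline U$ be any subsolution and supersolution with $\underline U\le0$ and $\overline U\ge-C_0V$. Then \eqref{eq:adm} has a regular solution $U$ with
\[
\max\{\underline U,-C_0V\}\le U\le\min\{\overline U,0\}.
\]
If $H=H_\vartheta$, this solution belongs to $\U$.
\end{alemma}

\begin{proof}
We have $H(x,0,0)\le H^*(m,0)=\hat m\le f$. At $b=-C_0\G V$, Lemma \ref{lem:V} gives $H\ge H^\flat\ge\hat m+k_0\rho C_0V\ge f$. This proves the first claim, and it allows us to assume that $-C_0V\le\underline U\le\overline U\le0$.

On the ball of radius $n$ around the origin, solve $rU+f+(U-\underline U)/n=H(x,U,\G U)$ with boundary values $\underline U$. By comparison, the solution lies between $\underline U$ and $\overline U$. By Lemma \ref{lem:dirichlet}(ii), these solutions are bounded in $W^{2,p}$ on each fixed ball. A subsequence therefore converges locally uniformly to a regular solution of \eqref{eq:adm}. The last claim holds because $H^-\le H_\vartheta\le H^+$.
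\end{proof}

\begin{alemma}\label{lem:structure}
The set $\U$ is non-empty, closed under locally uniform limits, and bounded in $W^{2,p}(\Omega)$ for every ball $\Omega$ and $p<\infty$. It has a least element $U^-$ and a greatest element $U^+$, which solve \eqref{eq:adm} for $H^-$ and $H^+$, respectively. For each $x$, the set $\{U(x):U\in\U\}$ is dense in $[U^-(x),U^+(x)]$.
\end{alemma}

\begin{proof}
Non-emptiness follows from Lemma \ref{lem:sandwich}, and boundedness from Lemma \ref{lem:dirichlet}(ii). Closedness then follows from the stability of viscosity inequalities.

The elements of $\U$ are locally equi-Lipschitz. Their pointwise supremum $U^+$ is thus continuous, and it is a subsolution for $H^+$. Lemma \ref{lem:sandwich} gives a solution for $H^+$ that lies above $U^+$ and belongs to $\U$. This solution must equal $U^+$. The argument for $U^-$ is symmetric.

Finally, fix $n$ and let $\varepsilon=C_0/n$. Starting from $U_0=U^-$, we construct $U_i\in\U$ with $U_i\ge U^+-(n-i)\varepsilon V$ for $i\le n$. Given $U_i$ with $i<n$, set
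\[
\underline U=\max\{U_i,\ U^+-(n-i-1)\varepsilon V\},\qquad
\overline U=U_i+3\varepsilon V,\qquad
\vartheta=\zeta\Big(\frac{u-U_i}{\varepsilon V}-2\Big).
\]
Since $\underline U\le U_i+\varepsilon V$, the feedback equals $0$ at $\underline U$ and $1$ at $\overline U$. Lemma \ref{lem:sandwich} thus yields $U_{i+1}\in\U$ between these two functions. The values $U_i(x)$ rise from $U^-(x)$ to $U_n(x)=U^+(x)$ in steps of at most $3\varepsilon V(x)$.
\end{proof}

\subsubsection*{Equilibrium Payoffs and the HJB Equation}

\begin{alemma}\label{lem:verification}
If $U$ is regular, $|U|\le C_0V$, and the Markov strategy $\kappa$ satisfies \eqref{eq:sym} almost everywhere, then $\kappa$ is a symmetric MPE with payoff function $U$. The first-best payoff $U^*$ is regular, solves \eqref{eq:adm} for $H^*$, and is attained by a Markov policy.
\end{alemma}

\begin{proof}
Condition \eqref{eq:sym} implies \eqref{eq:hjb} almost everywhere. Consider any play against $\kappa$ from $x$, and let $\tau$ be the minimum of $T$ and the exit time from a ball. By It\^o's formula,
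\begin{equation}\label{eq:dpp}
U(x)\ge\E\Big[\int_0^\tau e^{-rt}\,[k_t\cdot m(X_t)-f(X_t)]\,dt+e^{-r\tau}U(X_\tau)\Big],\tag{A.2}
\end{equation}
with equality if the play is compliant. Let the radius of the ball and then $T$ tend to infinity. The integral converges monotonically, and $\E|U(X_T)|\le C_0\E\,V(X_T)\to0$ by Lemma \ref{lem:V}. This proves the first claim.

The players' average payoff is \eqref{eq:payoff} evaluated at their average allocation $k$, and the generator is then $k_0\G_0+N\sum_ak_a\G_a$. Lemma \ref{lem:sandwich} gives a regular solution for $H^*$ between $-C_0V$ and $0$. The same argument identifies it with $U^*$ and shows that any Borel selection of maximizing arms is optimal.
\end{proof}

For the converse we use two results of Caffarelli, Crandall, Kocan and \'Swi\k{e}ch (1996, Section 3). They concern uniformly elliptic equations with bounded measurable coefficients, and \emph{$L^\ell$-viscosity solutions}, which are defined by means of test functions in $W^{2,\ell}_{\rm loc}$. The first is that such a solution has a second-order Taylor expansion at almost every point, and that this expansion satisfies the equation almost everywhere. The second is the Aleksandrov-Bakelman-Pucci (ABP) estimate. For a subsolution $u$ with bounded right-hand side that is non-positive on the boundary of a ball, it bounds $\sup u$ by a multiple of $|\Gamma|^{1/\ell}$. Here $\Gamma$ is the set of points of the ball at which $u^+$ has a supporting hyperplane from above.

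\begin{alemma}\label{lem:necessity}
The payoff function $U$ of any symmetric MPE $\kappa$ belongs to $\U$.
\end{alemma}

\begin{proof}
Clearly $U\le0$. By Lemma \ref{lem:V}, always choosing a myopically best arm yields at least $-C_0V$, so $U\ge-C_0V$.

As the generator is uniformly elliptic with bounded Borel coefficients, compliant plays from the different initial beliefs can be chosen to form a strong Markov family (Krylov, 1973). Hence $U$ is Borel, and for this family \eqref{eq:dpp} holds with equality at stopping times. Krylov and Safonov (1979) bound from below the probability that such a process hits a set occupying a fixed share of a small ball before it leaves the doubled ball. The usual oscillation argument then shows that the bounded function $U$ is locally H\"older continuous. Moreover, a player can use any Markov strategy until the belief leaves a ball and comply afterwards. Since $\kappa$ is an equilibrium, the inequality \eqref{eq:dpp} holds for such plays at the exit time.

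It follows that $U$ is an $L^\ell$-viscosity solution of the linear equation in \eqref{eq:sym}. Indeed, suppose that $\phi\in W^{2,\ell}_{\rm loc}$ touches $U$ at $x$ and violates the required inequality by a fixed margin almost everywhere near $x$. It\^o's formula for $\phi$ on a small ball then contradicts the equality in \eqref{eq:dpp}. In the same way, $U$ is an $L^\ell$-viscosity supersolution of \eqref{eq:hjb}: use as the deviation a Borel selection of the maximizers for $\phi$. It is also a subsolution of \eqref{eq:hjb}, because $k=\kappa$ is feasible there. So at almost every point, $U$ has a second-order expansion that satisfies both equations. This expansion satisfies \eqref{eq:sym}, and hence the inequalities in \eqref{eq:U} by Lemma \ref{lem:H}(iii).

Now let $\phi$ be smooth, and let $U-\phi$ have the strict maximum $0$ at the centre $x_0$ of a closed ball. For small $\varepsilon>0$, apply the ABP estimate to $u=U-\phi+\varepsilon$. The set $\Gamma$ has positive measure, so it contains a point $x_\varepsilon$ at which \eqref{eq:U} holds for the expansion of $U$. As $u(x_\varepsilon)>0$, we have $x_\varepsilon\to x_0$ when $\varepsilon\to0$. As $0\le u^+\le\varepsilon$, the supporting hyperplane has slope $O(\varepsilon)$. Thus $DU=D\phi+O(\varepsilon)$ and $D^2U\le D^2\phi$ at $x_\varepsilon$, which gives
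\[
rU+f\le H^+(m,\G U)\le H^+(m,\G\phi)+O(\varepsilon)
\]
there. In the limit, we see that $U$ is a subsolution for $H^+$. By symmetry it is a supersolution for $H^-$. It is then regular by Lemma \ref{lem:dirichlet}(ii), and so belongs to $\U$.
\end{proof}

\subsubsection*{Oscillating Perturbations}

Let $\Lambda$ be a Lipschitz constant in $b$ for $H^+$, $H^-$ and the function $e$ of \eqref{eq:defect}. Put $c_1=1/(3\Lambda|\br I|)$, where $I$ is the identity matrix. For positive semidefinite $Q$, note that $|\br Q|$ is at most $|\br I|$ times the largest eigenvalue of $Q$. We suppress the argument $m$ where convenient.

\begin{alemma}\label{lem:segment}
If $H^-(b)<w<H^+(b)$, there is a unit vector $\xi\in\R^\ell$ such that
\[
H^-(b+t\br{\xi\xi'})<w<H^+(b+t\br{\xi\xi'})\qquad\text{whenever }|t|\le c_1\,e(w,b).
\]
\end{alemma}

\begin{proof}
We may assume that $e=e(w,b)>0$. For any unit vector $\xi$ and $|t|\le c_1e$, the values of $H^\pm$ change by at most $e/3$. Take $a\in A(b)$, so that $|h_a(b)-w|\ge e$.

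Suppose that $h_a(b)\le w-e$. Then $H^-(b)\le w-e$, and the left inequality holds for every $\xi$. If $H^+(b)\ge w+e/2$, so does the right one. Otherwise there are a positive semidefinite $Q$ and an arm $j\in A(b')$, where $b'=b-\br Q$, such that $h_j(b')=H^+(b)\in(w,w+e/2)$. Then $e(w,b')<e/2$, which forces $|\br Q|>e/(2\Lambda)$. The largest eigenvalue of $Q$ therefore exceeds $c_1e$. Let $\xi$ be an associated unit eigenvector. For $t\ge-c_1e$, the matrix $Q+t\xi\xi'$ is positive semidefinite. Hence $b+t\br{\xi\xi'}\succeq b'$, and $H^+(b+t\br{\xi\xi'})\ge h_j(b')>w$.

If $h_a(b)\ge w+e$, exchange the roles of $H^+$ and $H^-$ and use $b'=b+\br Q$.
\end{proof}

\begin{alemma}\label{lem:interior}
Let $U\in\U$, let $\Omega$ be a ball, and let $\varepsilon>0$. There is $U_1\in\U$ with $\|U_1-U\|\le\varepsilon$ for which both inequalities in \eqref{eq:U} are strict almost everywhere on $\{x\in\Omega:e_{U_1}(x)>0\}$.
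\end{alemma}

\begin{proof}
Let $\chi:\R^\ell\to[0,1]$ be continuous with compact support and equal to $1$ on $\Omega$. By Lemma \ref{lem:V}, there is $t>0$ with $-\G V\succeq t\bar c$ on the support of $\chi$. Choose $\delta\in(0,\frac12)$ with $\delta\Delta\le\varepsilon t$, and set
\[
\vartheta=\delta\chi+(1-2\delta\chi)\,\zeta\Big(\frac{u-U}{\varepsilon V}\Big).
\]
At $\overline U=U+\varepsilon V$ we have $\vartheta=1-\delta\chi$. By Lemma \ref{lem:H},
\[
H_\vartheta(x,\overline U,\G\overline U)\le H^-(\G U)-N\varepsilon t\chi+(N-1)\Delta\delta\chi\le r\overline U+f .
\]
So $\overline U$ is a supersolution, and in the same way $U-\varepsilon V$ is a subsolution. Let $U_1$ be the solution between them that Lemma \ref{lem:sandwich} provides.

On $\Omega$ we have $\delta\le\vartheta\le1-\delta$. Both inequalities are therefore strict wherever $H^-(\G U_1)<H^+(\G U_1)$. Where the two envelopes coincide, Lemma \ref{lem:H}(iii) gives $e_{U_1}=0$.
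\end{proof}

\begin{alemma}\label{lem:oscillation}
Let $U\in\U$ and $\eta>0$. Let $E$ be a measurable subset of an open ball $\Omega$ such that, almost everywhere on $E$, we have $e_U>\eta$ and both inequalities in \eqref{eq:U} are strict. Then there are $U_n\in\U$ with $\|U_n-U\|\to0$ and
\[
\liminf_{n\to\infty}\int_\Omega|D^2U_n-D^2U|\,dx\ \ge\ c_1\eta\,|E|/4 .
\]
\end{alemma}

\begin{proof}
We define an oscillating target, steer a solution towards it, and show that the solution inherits the oscillations.

\emph{Step 1: the target.} Put $t_0=c_1\eta$. By Lemma \ref{lem:segment}, for almost every $x\in E$ there are a unit vector $\xi$ and a number $\delta>0$ such that, at $x$,
\begin{equation}\label{eq:margin}
H^-(\G U+t\br{\xi\xi'})+2\delta\le rU+f\le H^+(\G U+t\br{\xi\xi'})-2\delta\quad\text{for }|t|\le t_0.\tag{A.3}
\end{equation}
By continuity, $(\xi,\delta)$ can be taken from a fixed countable set. By inner regularity of Lebesgue measure, there are thus finitely many disjoint compact sets $K_i\subset E$, unit vectors $\xi_i$ and a single $\delta>0$ such that \eqref{eq:margin} holds on $K_i$ with $\xi=\xi_i$, and $K=\bigcup_iK_i$ satisfies $|K|\ge|E|/2$.

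Choose $\chi_i\in C^\infty_c(\Omega)$ with disjoint supports and $\chi_i=1$ near $K_i$. Define
\[
\phi_n(x)=\frac{t_0}{n^2}\sum_i\chi_i(x)\cos(n\,\xi_i\cdot x),\qquad\psi_n=U+\phi_n .
\]
On $K_i$ we have $\G\phi_n=-t_0\cos(n\,\xi_i\cdot x)\br{\xi_i\xi_i'}+O(1/n)$. For large $n$, therefore,
\begin{equation}\label{eq:target}
H^-(\G\psi_n)+\delta\le r\psi_n+f\le H^+(\G\psi_n)-\delta\qquad\text{on }K.\tag{A.4}
\end{equation}

\emph{Step 2: the solution.} Let $\varepsilon_n=\|\phi_n\|+n^{-3}=O(n^{-2})$, and consider the feedback
\[
\vartheta_n=\zeta\Big(\frac{u-\psi_n}{n^{-3}V}\Big).
\]
It equals $0$ at $U-\varepsilon_nV$ and $1$ at $U+\varepsilon_nV$. Lemma \ref{lem:sandwich} gives a solution $U_n\in\U$ for $H_{\vartheta_n}$ with $\|U_n-U\|\le\varepsilon_n$.

Set $z_n=U_n-\psi_n$. Then $|z_n|\le C_1n^{-2}$ everywhere, for some constant $C_1$. By Lemma \ref{lem:structure}, the $z_n$ are bounded in $W^{2,p}$ on every ball, for every $p$. By compact embedding, $Dz_n\to0$ locally uniformly.

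\emph{Step 3: $n^2z_n\to0$ in measure on $K$.} Fix $\varepsilon>0$ and let $E_n=\{x\in K:z_n(x)>2\varepsilon n^{-2}\}$. Choose $\alpha>0$ with $2\alpha\Lambda|\br I|\le\delta/2$, and $R$ with $\alpha R^2=C_1$. For $x_0\in E_n$, consider
\[
u(x)=z_n(x)-\varepsilon n^{-2}-\alpha|x-x_0|^2
\]
on the ball $B(x_0)$ of radius $R/n$ around $x_0$. This function is negative on the boundary and exceeds $\varepsilon n^{-2}$ at the centre. Let $\Gamma=\{x\in B(x_0):u>0,\ D^2u\le0\}$. The ABP estimate for Sobolev functions (Gilbarg and Trudinger, 1983, Section 9.1) gives
\begin{equation}\label{eq:abp}
\varepsilon n^{-2}\le\sup u\le C\,\frac Rn\Big(\int_\Gamma|D^2u|^\ell\,dx\Big)^{1/\ell},\tag{A.5}
\end{equation}
with $C$ depending only on $\ell$.

For all large $n$, uniformly in $x_0$, the set $\Gamma\cap K$ is null. Indeed, on $\Gamma$ we have $z_n>n^{-3}V$, so that $\vartheta_n(x,U_n)=1$, and also $D^2z_n\le2\alpha I$. Almost everywhere on $\Gamma\cap K$, \eqref{eq:target} would then imply
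\[
rU_n+f=H^-(\G U_n)\le H^-(\G\psi_n)+\delta/2+o(1)<r\psi_n+f\le rU_n+f ,
\]
which is impossible.

Put $F_n=(|D^2z_n|+2\alpha|I|)^\ell$. By \eqref{eq:abp}, $\int_{B(x_0)\setminus K}F_n\,dx\ge c\,n^{-\ell}$ for some $c>0$ that is independent of $n$ and $x_0$. Integrating over $x_0\in E_n$ and using Fubini's theorem, we obtain
\[
|E_n|\le C'\int_{\{0<\operatorname{dist}(x,K)\le R/n\}}F_n\,dx
\]
with $C'$ independent of $n$. The measure of the domain of integration tends to zero because $K$ is compact, and the $F_n$ are bounded in $L^2$ on balls. Hence $|E_n|\to0$. The same argument, applied to $-z_n$ and the right inequality in \eqref{eq:target}, deals with the set where $z_n<-2\varepsilon n^{-2}$.

\emph{Step 4: the lower bound.} Fix $i$. Let $\chi$ be smooth with values in $[0,1]$, equal to $1$ on $K_i$, and supported where $\chi_i=1$. As $U_n-U=\phi_n+z_n=O(n^{-2})$, two integrations by parts give
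\[
\int\xi_i'\,D^2(U_n-U)\,\xi_i\;\chi\cos(n\,\xi_i\cdot x)\,dx
=-\int n^2(\phi_n+z_n)\,\chi\cos(n\,\xi_i\cdot x)\,dx+O(1/n).
\]
The term with $\phi_n$ converges to $-\frac{t_0}2\int\chi\,dx$. By Step 3, the term with $z_n$ is at most $C_1|\operatorname{supp}\chi\setminus K_i|+o(1)$ in absolute value. Shrinking the support of $\chi$ to $K_i$, we conclude that
\[
\liminf_{n\to\infty}\int_{\operatorname{supp}\chi_i}|D^2U_n-D^2U|\,dx\ge t_0|K_i|/2 .
\]
Summing over $i$ completes the proof.
\end{proof}

\section*{References}
\small

\bib {\sc Barnea, I., O.\ Schlisselberg and Y.\ Mansour} (2026): ``Collaborating in Multi-Armed Bandits with Strategic Agents,'' arXiv:2605.13145.

\bib {\sc Bolton, P.\ and C.\ Harris} (1999): ``Strategic Experimentation,'' {\it Econometrica}, {\bf 67}, 349--374.

\bib {\sc Bolton, P.\ and C.\ Harris} (2000): ``Strategic Experimentation: the Undiscounted Case,'' in P.J.\ Hammond and G.D.\ Myles (eds.), {\it Incentives, Organizations and Public Economics}, pp.\ 53--68, Oxford: Oxford University Press.

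\bib {\sc Caffarelli, L.A.} (1989): ``Interior A Priori Estimates for Solutions of Fully Non-Linear Equations,'' {\it Annals of Mathematics}, {\bf 130}, 189--213.

\bib {\sc Caffarelli, L.A., M.G.\ Crandall, M.\ Kocan and A.\ \'Swi\k{e}ch} (1996): ``On Viscosity Solutions of Fully Nonlinear Equations with Measurable Ingredients,'' {\it Communications on Pure and Applied Mathematics}, {\bf 49}, 365--397.

\bib {\sc Crandall, M.G., H.\ Ishii and P.-L.\ Lions} (1992): ``User's Guide to Viscosity Solutions of Second Order Partial Differential Equations,'' {\it Bulletin of the American Mathematical Society}, {\bf 27}, 1--67.

\bib {\sc Dacorogna, B.\ and P.\ Marcellini} (1997): ``General Existence Theorems for Hamilton-Jacobi Equations in the Scalar and Vectorial Cases,'' {\it Acta Mathematica}, {\bf 178}, 1--37.

\bib {\sc De Lellis, C.\ and L.\ Sz\'ekelyhidi} (2009): ``The Euler Equations as a Differential Inclusion,'' {\it Annals of Mathematics}, {\bf 170}, 1417--1436.

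\bib {\sc Gilbarg, D.\ and N.S.\ Trudinger} (1983): {\it Elliptic Partial Differential Equations of Second Order} (2nd edition). Berlin: Springer.

\bib {\sc H\"orner, J., N.\ Klein and S.\ Rady} (2022): ``Overcoming Free-Riding in Bandit Games,'' {\it Review of Economic Studies}, {\bf 89}, 1948--1992.

\bib {\sc Ishii, H.} (1989): ``On Uniqueness and Existence of Viscosity Solutions of Fully Nonlinear Second-Order Elliptic PDE's,'' {\it Communications on Pure and Applied Mathematics}, {\bf 42}, 15--45.

\bib {\sc Keller, G.\ and S.\ Rady} (2010): ``Strategic Experimentation with Poisson Bandits,'' {\it Theoretical Economics}, {\bf 5}, 275--311.

\bib {\sc Keller, G.\ and S.\ Rady} (2020): ``Undiscounted Bandit Games,'' {\it Games and Economic Behavior}, {\bf 124}, 43--61; arXiv:1909.13323.

\bib {\sc Keller, G., S.\ Rady and M.\ Cripps} (2005): ``Strategic Experimentation with Exponential Bandits,'' {\it Econometrica}, {\bf 73}, 39--68.

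\bib {\sc Kirchheim, B.} (2003): {\it Rigidity and Geometry of Microstructures}. Lecture Notes 16, Leipzig: Max Planck Institute for Mathematics in the Sciences.

\bib {\sc Klein, N.} (2013): ``Strategic Learning in Teams,'' {\it Games and Economic Behavior}, {\bf 82}, 636--657.

\bib {\sc Klein, N.\ and S.\ Rady} (2011): ``Negatively Correlated Bandits,'' {\it Review of Economic Studies}, {\bf 78}, 693--732.

\bib {\sc Krylov, N.V.} (1973): ``On the Selection of a Markov Process from a System of Processes and the Construction of Quasi-Diffusion Processes,'' {\it Mathematics of the USSR-Izvestiya}, {\bf 7}, 691--709.

\bib {\sc Krylov, N.V.} (1980): {\it Controlled Diffusion Processes}. New York: Springer.

\bib {\sc Krylov, N.V.\ and M.V.\ Safonov} (1979): ``An Estimate of the Probability that a Diffusion Process Hits a Set of Positive Measure,'' {\it Soviet Mathematics Doklady}, {\bf 20}, 253--256.

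\bib {\sc Lions, P.-L.} (1983a): ``A Remark on Bony Maximum Principle,'' {\it Proceedings of the American Mathematical Society}, {\bf 88}, 503--508.

\bib {\sc Lions, P.-L.} (1983b): ``Optimal Control of Diffusion Processes and Hamilton-Jacobi-Bellman Equations, Part 2: Viscosity Solutions and Uniqueness,'' {\it Communications in Partial Differential Equations}, {\bf 8}, 1229--1276.

\bib {\sc Nadirashvili, N.} (1997): ``Nonuniqueness in the Martingale Problem and the Dirichlet Problem for Uniformly Elliptic Operators,'' {\it Annali della Scuola Normale Superiore di Pisa}, {\bf 24}, 537--550.

\bib {\sc \'Swi\k{e}ch, A.} (1997): ``$W^{1,p}$-Interior Estimates for Solutions of Fully Nonlinear, Uniformly Elliptic Equations,'' {\it Advances in Differential Equations}, {\bf 2}, 1005--1027.

\bib {\sc Tsutsui, S.\ and K.\ Mino} (1990): ``Nonlinear Strategies in Dynamic Duopolistic Competition with Sticky Prices,'' {\it Journal of Economic Theory}, {\bf 52}, 136--161.

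\end{document}
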